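\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title[Singular points of the superconductivity problem]
{Singular points of the superconductivity problem via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Feng, Li and Wang that blow-ups at singular points of the superconductivity problem are unique and vary continuously, and of the resulting $C^1$ stratification. The main step is a maximum principle in one extra variable. It shows that a solution is real analytic near any point where it has a sign-changing blow-up.
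\end{abstract}

\maketitle

\section{Introduction}

This note concerns the singular free boundary points of distributional solutions to
\begin{equation}\label{maineq}
 \Delta u=\chi_{\{|Du|>0\}}\qquad\text{in an open set }D\subset\R^n.
\end{equation}
Such solutions belong to $C^{1,1}_{\rm loc}(D)$ \cite[Theorem~2.14]{PSU}. Write $\Omega(u)=\{|Du|>0\}$ and $\Lambda(u)=\{Du=0\}$, and let $\Gamma(u)=D\cap\partial\Omega(u)$ be the free boundary. The equation comes from a model of superconductivity. Its basic theory, up to the regularity of $\Gamma(u)$ near regular points, is due to Caffarelli and Salazar \cite{CSa} and to Caffarelli, Salazar and Shahgholian \cite{CSS}.

In the classical obstacle problem the blow-ups at singular points are nonnegative quadratic polynomials. Caffarelli \cite{C98} proved their uniqueness and continuity with the Alt--Caffarelli--Friedman (ACF) formula \cite{ACF}. Applied to the directional derivatives of the solution, this formula determines the square of the Hessian of a blow-up, and a nonnegative matrix is determined by its square. Monneau \cite{Mon} later gave another proof, based on a monotonicity formula of his own.

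In the no-sign obstacle problem the blow-ups may change sign, so the square no longer determines the Hessian. Caffarelli and Shahgholian \cite{CSh} adapted the ACF method far enough to stratify the singular set. Uniqueness was proved by Chen, Feng and Li \cite{CFL}, using Monneau's formula.

For \eqref{maineq} there is a further obstruction: $u$ may take different values on different components of $\Lambda(u)$, and Monneau's formula acquires terms of unknown sign. Chen, Feng, Li and Wang \cite{CFLW} overcame this and proved Theorems~\ref{continuity} and~\ref{manifolds} below; their introduction also describes an earlier conditional result of Du, Tang and Wang. They derive an evolution equation for a corrected projection of the rescalings onto quadratic polynomials. They then control its total variation with comparison matrices adapted to a gap in its spectrum.

Our approach is to show that sign-changing blow-ups occur only at points near which $u$ is smooth. Once this is known, Caffarelli's argument can be used at all the other points.

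For $x\in\Gamma(u)$ and $r>0$, put
$$
 u_{x,r}(y)=r^{-2}\big(u(x+ry)-u(x)\big).
$$
The blow-ups at $x$ are the limits of $u_{x,r}$ in $C^{1,\alpha}_{\rm loc}(\R^n)$, $0<\alpha<1$, along sequences $r\downarrow0$. According to \cite{CSS} (see also \cite[Theorems~3.22--3.23]{PSU}), either all of them are half-space solutions $\frac12((y\cdot\nu)^+)^2$ with $|\nu|=1$, or all of them lie in
$$
 \mathcal Q=\{\tfrac12\,y\cdot Ay:\ A=A^T,\ \tr A=1\}.
$$
The points of the second kind form the singular set $\Sigma(u)$.

\begin{theorem}[\cite{CFLW}]\label{continuity}
A solution $u$ of \eqref{maineq} has exactly one blow-up $q_x(y)=\frac12y\cdot A_xy\in\mathcal Q$ at each $x\in\Sigma(u)$, and the map $x\mapsto A_x$ is continuous on $\Sigma(u)$.
\end{theorem}

Let $\Sigma_d(u)$ be the set of singular points at which $\dim\ker A_x=d$.

\begin{theorem}[\cite{CFLW}]\label{manifolds}
If $u$ solves \eqref{maineq} and $0\le d\le n-1$, then $\Sigma_d(u)$ can be covered by countably many $C^1$ submanifolds of $\R^n$ of dimension $d$.
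\end{theorem}

The proof rests on the following fact, which we have not found in the literature.

\begin{theorem}\label{removable}
Let $u$ solve \eqref{maineq}, and suppose that some blow-up at $x\in\Sigma(u)$ takes a negative value. Then $\Delta u=1$ in a neighborhood of $x$. In particular, $u$ is real analytic near $x$.
\end{theorem}

Here is the idea. The function $f=\partial_nu$ satisfies $\Delta f=-\partial_n\chi_{\Lambda(u)}$, and $Df=0$ almost everywhere on $\Lambda(u)$. Because of the sign in this equation, $f$ obeys the comparison principle with every harmonic function that \emph{decreases} in $y_n$. We apply this observation to $f(y',s)-f(y',t)$, viewed as a function of $n+1$ variables. The extra variable and the quadratic barrier are borrowed from Brandt's proof of gradient estimates for Poisson's equation \cite{Brandt}, \cite[Section~3.4]{GT}.

The outcome is a pair of one-sided bounds for $\partial_{nn}u$. If $u$ is close to a polynomial that is strictly concave in $y_n$, then $\partial_{nn}u<0$ almost everywhere, so $\Lambda(u)$ is a null set. If $u$ is close to a convex polynomial, then $u$ is almost convex. In the second case a single blow-up argument with moving centers, modeled on \cite{C98,CSh}, gives uniqueness, continuity and uniform convergence together.

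Besides the $C^{1,1}$ estimate and the list of blow-ups recalled above, we quote only the ACF formula and Whitney's extension theorem. In particular, we do not need the regularity theory of the free boundary, which enters \cite{CFLW} through the uniform thinness of $\Lambda(u)$ at singular points.

\section{Preliminaries}

We assume $n\ge2$. When $n=1$, Proposition~\ref{moving} follows by adding a dummy variable, and the rest of the argument is unchanged.

\subsection{Solutions and rescalings}\label{rescalings}
The gradient of a Lipschitz function vanishes almost everywhere on its zero set. Hence a solution $w$ of \eqref{maineq} satisfies, for every $e\in\R^n$,
\begin{equation}\label{basic}
 \Delta\partial_ew=-\partial_e\chi_{\Lambda(w)}\ \text{ in distributions},
 \qquad D^2w=0\ \text{ a.e. on }\Lambda(w).
\end{equation}

If solutions $w_j$ with uniformly bounded Hessians converge to $w$ in $C^1_{\rm loc}$, then $w$ is a solution. Indeed, each compact subset of $\Omega(w)$ lies in $\Omega(w_j)$ for large $j$, so $\Delta w=1$ in $\Omega(w)$; and $D^2w=0$ a.e. on $\Lambda(w)$ because $Dw$ is Lipschitz.

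Consequently, if $x_j\in\Gamma(u)$ converge to a point of $D$ and $r_j\downarrow0$, then a subsequence of $u_{x_j,r_j}$ converges in $C^{1,\alpha}_{\rm loc}(\R^n)$ to a solution $v$ in $\R^n$, with $D^2v$ bounded and $v(0)=|Dv(0)|=0$.

\subsection{The monotonicity formula}
The ACF formula (\cite{ACF}, \cite[Chapter~2]{PSU}) reads as follows. Let $g_+,g_-\ge0$ be continuous subharmonic functions in $B_R$ with $g_+g_-=0$ and $g_\pm(0)=0$. Then
$$
 r\longmapsto\frac1{r^4}\int_{B_r}\frac{|Dg_+|^2}{|y|^{n-2}}\,dy\int_{B_r}\frac{|Dg_-|^2}{|y|^{n-2}}\,dy
$$
is nondecreasing on $(0,R)$.

For $e\in\R^n$ and a solution $w$ in $B_1$ with bounded Hessian, define
$$
 \Phi_e(w)=c_n\int_{B_1}\frac{|D(\partial_ew)^+|^2}{|y|^{n-2}}\,dy
 \int_{B_1}\frac{|D(\partial_ew)^-|^2}{|y|^{n-2}}\,dy,
$$
where $c_n=\big(\frac12\int_{B_1}|y|^{2-n}dy\big)^{-2}$. Then
\begin{equation}\label{values}
 \Phi_e(\tfrac12\,y\cdot Ay)=|Ae|^4,\qquad
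 \Phi_e(w)=0\ \text{ if $\partial_ew$ does not change sign in $B_1$}.
\end{equation}
We need two standard properties of $\Phi_e$.

\begin{lemma}\label{acf}
\textup{(i)} For $x\in\Gamma(u)$, the function $r\mapsto\Phi_e(u_{x,r})$ is nondecreasing for $0<r<\operatorname{dist}(x,\partial D)$.

\textup{(ii)} If solutions $w_j$ with uniformly bounded Hessians converge to $w$ in $C^1(B_1)$, then $\Phi_e(w_j)\to\Phi_e(w)$.
\end{lemma}

\begin{proof}
For any solution $w$, each of the functions $g=(\partial_ew)^\pm$ vanishes on $\Lambda(w)$ and is harmonic where it is positive. Thus $g$ is subharmonic, and (i) is the ACF formula after scaling.

Test the equation in \eqref{basic} with $\eta g$, where $\eta\in C_c^\infty(B_1)$. Since $D(\eta g)=0$ a.e. on $\Lambda(w)$, we get $\int Dg\cdot D(\eta g)=0$, that is, $2|Dg|^2=\Delta(g^2)$. So in (ii) the functions $|D(\partial_ew_j)^\pm|^2$ converge to $|D(\partial_ew)^\pm|^2$ in distributions. Being bounded, they converge weakly-$*$ in $L^\infty(B_1)$, which suffices because $|y|^{2-n}\in L^1(B_1)$.
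\end{proof}

\section{Proofs of the main results}

\subsection{One-sided bounds for second derivatives}
Set $N=2n+6$.

\begin{lemma}\label{key}
Let $w$ solve \eqref{maineq} in $B_2$, and suppose that $|Dw(y)-Ay|\le\eps$ in $B_2$ for some symmetric matrix $A$ and some $\eps>0$. Let $e$ be a unit vector.
\begin{enumerate}
\item[(i)] If $e\cdot Ae\le-N\eps$, then $\partial_{ee}w\le-4\eps$ a.e. in $B_1$.
\item[(ii)] If $e\cdot Ae\ge-N\eps$, then $\partial_{ee}w\ge-2N\eps$ a.e. in $B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $e=e_n$. Fix a point $z\in B_1$ at which $\partial_nw$ is differentiable, and put $f(y)=\partial_nw(z+y)$ and $\chi(y)=\chi_{\Lambda(w)}(z+y)$. On the half-ball
$$
 U=\{X=(y',s,t)\in\R^{n-1}\times\R\times\R:\ |X|<1,\ s>t\}
$$
consider the functions
$$
 G(X)=f(y',s)-f(y',t),\qquad \chi_1(X)=\chi(y',s),\qquad\chi_2(X)=\chi(y',t).
$$
Then $G$ is Lipschitz on $\overline U$. With $\Delta$ now the Laplacian of $\R^{n+1}$, \eqref{basic} gives
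\begin{equation}\label{doubled}
 \Delta G=-\partial_s\chi_1+\partial_t\chi_2,\qquad
 \chi_1\,\partial_sG=\chi_2\,\partial_tG=0\ \text{ a.e.}
\end{equation}

Let $b$ be a harmonic polynomial such that
\begin{equation}\label{signs}
 \partial_sb\le0\le\partial_tb\qquad\text{in }U.
\end{equation}
We claim that each of the inequalities $G\le b$ and $G\ge b$ holds in $U$ if it holds on $\partial U$. Take $\varphi=\max(G-b,0)$ in the first case and $\varphi=\min(G-b,0)$ in the second, so that $\varphi\in H^1_0(U)$. Using $\Delta b=0$ and then the two parts of \eqref{doubled}, we find
$$
 \int_U|D\varphi|^2=\int_UDG\cdot D\varphi
 =\int_U(-\chi_1\,\partial_s\varphi+\chi_2\,\partial_t\varphi)
 =\int_{\{\varphi\ne0\}}(\chi_1\,\partial_sb-\chi_2\,\partial_tb)\le0.
$$
Thus $\varphi=0$, as claimed.

Next, the polynomial
$$
 \psi(X)=|X|^2+(n+1)\Big((s-t)-\tfrac12(s-t)^2\Big)
$$
is harmonic in $\R^{n+1}$. Since $0\le s-t<2$ on $\overline U$, we have there $\psi\ge|X|^2$ and $|\partial_s\psi|,|\partial_t\psi|\le n+3=N/2$. Therefore both barriers
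$$
 b^\pm=-N\eps(s-t)\pm2\eps\psi
$$
satisfy \eqref{signs}. The function $G-(e\cdot Ae)(s-t)$ vanishes on $\{s=t\}$, and by hypothesis its absolute value is at most $2\eps$. Hence
$$
 |G-(e\cdot Ae)(s-t)|\le2\eps\psi\qquad\text{on }\partial U.
$$
It follows that $G\le b^+$ in case (i) and $G\ge b^-$ in case (ii), first on $\partial U$ and then, by the claim, in $U$. Finally, as $s\downarrow0$,
$$
 \frac{G(0,s,0)}s\to\partial_{nn}w(z),\qquad
 \frac{b^+(0,s,0)}s\to-4\eps,\qquad
 \frac{b^-(0,s,0)}s\to-(4n+8)\eps\ge-2N\eps.
$$
This proves both statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{removable}]
Let $\frac12y\cdot Ay$ be a blow-up at $x$, and let $e$ be a unit vector with $e\cdot Ae<0$. Put $\eps=|e\cdot Ae|/N$. For a suitable small $\rho$ we have $|Du_{x,\rho}-Ay|\le\eps$ in $B_2$, so Lemma~\ref{key}(i) gives $\partial_{ee}u<0$ a.e. in $B_\rho(x)$. But $D^2u=0$ a.e. on $\Lambda(u)$. Hence $|\Lambda(u)\cap B_\rho(x)|=0$, and $\Delta u=1$ in $B_\rho(x)$.
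\end{proof}

\subsection{Blow-ups with moving centers}

\begin{proposition}\label{moving}
Let $u$ solve \eqref{maineq}. Suppose that $x_j\in\Sigma(u)$, $x_j\to x\in D$ and $r_j\downarrow0$. Then $x\in\Sigma(u)$, and if $p$ is any blow-up at $x$, then $u_{x_j,r_j}\to p$ in $C^{1,\alpha}_{\rm loc}(\R^n)$.
\end{proposition}

\begin{proof}
Note that $x\in\Gamma(u)$, and write $p=\lim u_{x,\rho_k}$ with $\rho_k\downarrow0$. By Section~\ref{rescalings} we may assume that $u_{x_j,r_j}\to v$, and must show that $x\in\Sigma(u)$ and $v=p$. Choose a blow-up $\frac12y\cdot S_jy$ at each $x_j$. The matrices $S_j$ are bounded by the $C^{1,1}$ estimate, so we may also assume that $S_j\to S$, with $\tr S=1$.

Fix $e\in\R^n$, $R>0$ and a large $k$. By Lemma~\ref{acf} and \eqref{values}, for large $j$,
$$
 |S_je|^4\le\Phi_e(u_{x_j,Rr_j})\le\Phi_e(u_{x_j,\rho_k}).
$$
Letting $j\to\infty$ and then $k\to\infty$, we obtain
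\begin{equation}\label{sandwich}
 |Se|^4\le\Phi_e(v_{0,R})\le\Phi_e(p)\qquad\text{for all }e\in\R^n,\ R>0.
\end{equation}
If $p$ were a half-space solution, the right side would vanish for every $e$ by \eqref{values}, whereas $S\ne0$. So $x\in\Sigma(u)$ and $p=\frac12y\cdot Ay\in\mathcal Q$.

If $A$ has a negative eigenvalue, then $u$ is smooth near $x$ by Theorem~\ref{removable}. As $Du(x_j)=Du(x)=0$, Taylor's formula shows that both $v$ and $p$ equal $\frac12y\cdot D^2u(x)y$.

Suppose now that $A\ge0$. Given $\eps>0$, Lemma~\ref{key}(ii) applies to $u_{x,\rho_k}$ for some large $k$. It gives $\partial_{ee}u\ge-2N\eps$ a.e. in $B_{\rho_k}(x)$ for every unit vector $e$. This bound passes to $v$, and $\eps$ is arbitrary. Hence $v$ is convex, and $\Lambda(v)$ is the convex set of its minimum points.

This set has empty interior. Indeed, if $B_{2\delta}(z)\subset\Lambda(v)$, then for $y\in B_\delta$ and $e\in B_\delta(-z)$ we have $y-e\in\Lambda(v)$, and so
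$$
 \partial_ev(y)\ge v(y)-v(y-e)\ge0.
$$
Thus $\Phi_e(v_{0,\delta})=0$. By \eqref{sandwich}, $Se=0$ for all $e$ in an open set, contrary to $S\ne0$.

A convex set with empty interior is null, so $\Delta v=1$ in $\R^n$. Liouville's theorem, applied to $D^2v$, gives $v=\frac12y\cdot Hy\in\mathcal Q$. Now \eqref{sandwich} says that $|He|\le|Ae|$ for all $e$. If $e_1,\dots,e_n$ is an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_i\ge0$, then
$$
 1=\sum_ie_i\cdot He_i\le\sum_i|He_i|\le\sum_i\lambda_i=1.
$$
Equality forces $He_i=\lambda_ie_i$ for each $i$. Therefore $H=A$ and $v=p$.
\end{proof}

\subsection{Uniqueness, continuity and stratification}

\begin{proof}[Proof of Theorem~\ref{continuity}]
Uniqueness is the case $x_j=x$ of Proposition~\ref{moving}. If $x_j\to x$ in $\Sigma(u)$, choose $r_j\downarrow0$ so that $\|u_{x_j,r_j}-q_{x_j}\|_{C^1(\overline B_1)}<1/j$. The proposition gives $u_{x_j,r_j}\to q_x$, and hence $A_{x_j}\to A_x$.
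\end{proof}

The convergence is also uniform on each compact set $K\subset\Sigma(u)$:
\begin{equation}\label{uniform}
 \lim_{r\downarrow0}\ \sup_{z\in K}\|u_{z,r}-q_z\|_{C^{1,\alpha}(\overline B_1)}=0.
\end{equation}
Otherwise the norm would stay away from zero along some $z_j\to z\in K$ and $r_j\downarrow0$, although $u_{z_j,r_j}$ and $q_{z_j}$ both tend to $q_z$.

\begin{proof}[Proof of Theorem~\ref{manifolds}]
We follow the usual argument \cite{C98}. Let $x\in\Sigma_d(u)$ and $\overline B_\rho(x)\subset D$. The set $K=\Sigma(u)\cap\overline B_\rho(x)$ is compact by Proposition~\ref{moving}. For distinct $z,z'\in K$ and $r=|z'-z|$, the gradient of $u_{z,r}$ vanishes at $(z'-z)/r$. So \eqref{uniform} yields
$$
 |A_z(z'-z)|=o(|z'-z|)\qquad\text{uniformly for }z,z'\in K.
$$
Together with the continuity of $A_z$, this is the hypothesis of Whitney's $C^1$ extension theorem \cite{Wh} for the zero map on $K$ with prescribed derivative $A_z$. Hence there is $F\in C^1(\R^n;\R^n)$ with $F(z)=0$ and $DF(z)=A_z$ for $z\in K$.

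Since $A_x$ has rank $n-d$, some $n-d$ components of $F$ have independent gradients at $x$. Near $x$, their common zero set is a $d$-dimensional $C^1$ submanifold containing $\Sigma(u)$. Countably many such neighborhoods cover $\Sigma_d(u)$.
\end{proof}

\begin{remark}
As observed in \cite{CFLW}, a $C^{1,1}_{\rm loc}$ solution of the no-sign obstacle problem $\Delta u=1-\chi_{\{u=|Du|=0\}}$ also solves \eqref{maineq}, and its singular points belong to $\Sigma(u)$. Theorem~\ref{removable} therefore holds for that problem too. Jeon and Shahgholian \cite{JS} study its singular points with nonnegative blow-ups; near every other singular point the solution is real analytic.
\end{remark}

\end{document}
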